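\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lder}{\mathfrak{L}}
\newcommand{\AC}{\mathcal{AC}^f(\omega)}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}
\parskip1mm

\title[Conformally Constant Chern Scalar Curvature]{Short Proofs of the Moment Map
and Existence Theorems for Conformally Constant Chern Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lejmi and Upmeier showed that the Chern scalar curvature of a conformally almost
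K\"ahler metric is a moment map. A short proof is given, starting from the
definition of the Chern connection and using only Lie brackets and Stokes' theorem.
We also reprove their existence theorem on ruled manifolds, with a convexity
argument in place of the asymptotic analysis. That theorem involves a rescaling of
the base. When the line bundle is kept fixed during the rescaling, we prove it for
non-negative degree and show that it can fail for negative degree.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

This note concerns almost K\"ahler metrics that are conformal to a metric of
constant Hermitian (or Chern) scalar curvature. Lejmi--Upmeier \cite{LU} place this
condition in a moment map picture and construct solutions on ruled manifolds. We
give simpler proofs of both results. No statement of \cite{LU} is used.

In \S\ref{sec:prelim} we express the connection form of the anticanonical bundle
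through Lie brackets of a frame (Lemma~\ref{lem:form}). Differentiating this
expression gives the first variation of the Ricci form
(Proposition~\ref{prop:var}). The resulting formula is due to
Garc\'ia-Prada--Salamon--Trautwein \cite[Theorem~2.6]{GST}, who derive it from the
curvature of an auxiliary torsion-free connection. In the almost K\"ahler case it
goes back to Mohsen \cite{Mohsen}; see also Pali \cite{Pali}. Moving the frame along
with the almost complex structure is an idea taken from the proof of Mohsen's
formula (see~\cite{GauBook}). What we add is that no auxiliary connection and no
curvature tensor need be computed.

The main theorem of \cite{LU} is proved in \S\ref{sec:moment}
(Theorem~\ref{thm:main}). It extends the theorem of Fujiki \cite{Fujiki} and
Donaldson \cite{Donaldson}. The original argument, modelled on Apostolov--Maschler
\cite{AM}, quotes Mohsen's formula, varies the terms produced by the conformal
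change one by one, and recombines them using a lemma on the Levi-Civita derivative
of a Killing field. Lahdili \cite{Lahdili} has extended this picture to general
weights, and Goto \cite{Goto}, building on \cite{GST}, to weights that generate no
symmetry. Here we apply Proposition~\ref{prop:var} directly to the conformally
changed metric. The theorem then comes down to the quotient rule for $d(h/u)$, and
the whole proof consists of Lemma~\ref{lem:form}, Proposition~\ref{prop:var} and two
integrations by parts.

In \S\ref{sec:ruled} we turn to ruled manifolds (Theorem~\ref{thm:ruled}). The
problem reduces to one scalar equation, and positivity of the solution follows from
the convexity of a quadratic polynomial. Counting sign changes is a familiar device
for extremal metrics of Calabi type (see~\cite{Hwang,HS}). Other metrics of constant
Chern scalar curvature on ruled manifolds were found by Koca--Lejmi \cite{KL} and
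Angella--Pediconi \cite{AP}. The rescaling of the base in \cite{LU} can be read in
two ways (Remark~\ref{rem:reading}). We prove the version established there, prove
the other version for non-negative degree, and give a counterexample to the latter
for negative degree in \S\ref{ssec:negative}.

\section{Preliminaries}\label{sec:prelim}

Let $(M,J,g)$ be an almost Hermitian manifold of dimension $m=2n$, with fundamental
form $F=g(J\cdot,\cdot)$ and volume form $\nu=F^n/n!$. Divergences are taken with
respect to $\nu$, so that $\Lder_X\nu=(\dv X)\nu$. An \emph{adapted frame} is a local
orthonormal frame $e_1,\ldots,e_m$ with $e_{2\alpha}=Je_{2\alpha-1}$. It determines
a frame $z_\alpha=\frac12(e_{2\alpha-1}-ie_{2\alpha})$ of $T^{1,0}$. The dual frames
are written $e^j$ and $z^\alpha$.

\subsection{Chern Connection}

The \emph{Chern connection} is the connection with $\nabla g=0$, $\nabla J=0$ and
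\begin{equation}\label{eq:chern}
\nabla_WZ=[W,Z]^{1,0},\qquad W\in C^\infty(M,T^{0,1}),\ Z\in C^\infty(M,T^{1,0})
\end{equation}
(see~\cite{Gau}). From its curvature $R$ one forms the \emph{Ricci form}
$\rho=i\tr(R|_{T^{1,0}})$ and the \emph{Hermitian scalar curvature} $s^H$, given by
\begin{equation}\label{eq:scal}
s^H\,\frac{F^n}{n!}=2\rho\wedge\frac{F^{n-1}}{(n-1)!}.
\end{equation}

\begin{lem}\label{lem:form}
On the domain of an adapted frame we have $2\rho=d\vartheta$, where the $1$-form
$\vartheta$ satisfies, for every vector field $X$,
\begin{equation}\label{eq:form}
\vartheta(X)=\dv(JX)+\sum_j e^j\big(J[X,e_j]\big).
\end{equation}
\end{lem}

\begin{proof}
The connection matrix is skew-Hermitian, so
$\sum z^\alpha(\nabla z_\alpha)=-\frac i2\vartheta$ defines a real $1$-form
$\vartheta$, and $2\rho=d\vartheta$. Put $\tau(X)=\sum z^\alpha([X,z_\alpha])$. This
is the trace of the endomorphism $e_j\mapsto[X,e_j]$ composed with the projection
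$\frac12(1-iJ)$ onto $T^{1,0}$. Applying $\Lder_X$ to $\nu(e_1,\ldots,e_m)=1$ shows
$\sum e^j([X,e_j])=-\dv X$. Hence for real $X$
\[
\tau(X)=-\tfrac12\dv X-\tfrac i2\sum_j e^j\big(J[X,e_j]\big).
\]
Now \eqref{eq:chern} for $W=X+iJX$ gives
$-\frac i2\big(\vartheta(X)+i\vartheta(JX)\big)=\tau(X)+i\tau(JX)$. The imaginary
part of this equation is \eqref{eq:form}.
\end{proof}

\subsection{Variation of the Ricci Form}

We fix $F$, which need not be closed, and consider a path $J=J_t$ of $F$-compatible
almost complex structures. A dot denotes $d/dt$. Note that $\nu$ is independent of
$t$, and that $\dot J$ and $\Lder_XJ$ anticommute with $J$.

\begin{prop}[see~\cite{GST}]\label{prop:var}
We have $2\dot\rho=d\beta$ for a global $1$-form $\beta$ with
\begin{equation}\label{eq:beta}
\beta(X)=\dv(\dot JX)+\tfrac12\tr\big(J(\Lder_XJ)\dot J\big).
\end{equation}
\end{prop}

\begin{proof}
The endomorphism $a=\frac12J\dot J$ satisfies $[a,J]=\dot J$, and it lies in
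$\mathfrak{sp}(F)$ because $J_t$ is a path in $\mathrm{Sp}(F)$. Move an adapted frame
by the linear ODE $\dot e_j=ae_j$. The matrices of $F$ and $J$ in this frame are then
constant, so the frame remains adapted. Moreover $\frac{d}{dt}(e^j\circ J)=-e^j\circ
Ja$. The derivative of the sum in \eqref{eq:form} is therefore
\[
\sum_j e^j\big(J[X,ae_j]-Ja[X,e_j]\big)=\tr(J\,\Lder_Xa)
=-\tr\big((\Lder_XJ)a\big)=\tfrac12\tr\big(J(\Lder_XJ)\dot J\big),
\]
where the second equality comes from $\tr(Ja)=-\frac12\tr\dot J=0$. Thus
$\dot\vartheta(X)$ equals the right hand side of \eqref{eq:beta}. As this does not
involve the frame, the local $1$-forms $\dot\vartheta$ glue to a global one.
\end{proof}

\section{Moment Map Setup}\label{sec:moment}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold and
$\vol=\omega^n/n!$. The Hamiltonian vector field of $\varphi\in C^\infty(M)$ is defined
by $\iota_{X_\varphi}\omega=-d\varphi$. For $f\in C^\infty(M)$ and an
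$\omega$-compatible $J$ we write $g_{f,J}=e^{2f}\omega(\cdot,J\cdot)$, and
$s^H_{f,J}$ for its Hermitian scalar curvature.

\subsection{The action}

Fix $f$ and set $u=e^{-nf}$, $K=X_u$. We recall the objects introduced in
\cite[\S7.1]{LU}.

\begin{defn}
The $\omega$-compatible almost complex structures with $\Lder_KJ=0$ form the space
$\AC$, assumed non-empty. Its symplectic form is
\[
\mathbf\Omega_J(A,B)=\frac12\int_M\tr(JAB)\,e^{nf}\vol.
\]
The group $\Ham^f(\omega)$ of Hamiltonian symplectomorphisms $\phi$ with
$f\circ\phi=f$ acts by $\phi\cdot J=\phi_*J\phi_*^{-1}$.
\end{defn}

The action preserves $\mathbf\Omega$, since $\phi$ preserves $e^{nf}\vol$. The Lie
algebra is identified, through $h\mapsto X_h$, with the space $C^\infty_{0,f}(M)$ of
functions that Poisson commute with $f$ and satisfy $\int_Mhe^{(n+2)f}\vol=0$.
(Asking only for a constant bracket, as in \cite{LU}, is the same, because Poisson
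brackets integrate to zero.) The infinitesimal action of $h$ is
$h^*_J=-\Lder_{X_h}J$.

\subsection{Proof of main theorem}

\begin{thm}[{\cite[Theorem~7.9]{LU}}]\label{thm:main}
The action of $\Ham^f(\omega)$ on $(\AC,\mathbf\Omega)$ is Hamiltonian, and
\[
\bmu^h(J)=\int_M s^H_{f,J}\,h\,e^{(n+2)f}\vol,\qquad h\in C^\infty_{0,f}(M),
\]
is an equivariant moment map. That is,
\[
d\bmu^h(\dot J)=\mathbf\Omega_J(h^*_J,\dot J),\qquad
\bmu^{h\circ\phi^{-1}}(\phi\cdot J)=\bmu^h(J)
\]
for all $\dot J\in T_J\AC$ and $\phi\in\Ham^f(\omega)$.
\end{thm}

\begin{proof}
We use \S\ref{sec:prelim} with $F=e^{2f}\omega$, so that $\nu=e^{2nf}\vol=u^{-2}\vol$.
Equation~\eqref{eq:scal} reads
$e^{2f}s^H_{f,J}\vol=2\rho\wedge\omega^{n-1}/(n-1)!$. By Proposition~\ref{prop:var}
and Stokes' theorem, every $\varphi\in C^\infty(M)$ and every path of compatible $J$
satisfy
\begin{equation}\label{eq:stokes}
\frac{d}{dt}\int_M\varphi\,e^{2f}s^H_{f,J}\vol
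=-\int_Md\varphi\wedge\beta\wedge\frac{\omega^{n-1}}{(n-1)!}
=-\int_M\beta(X_\varphi)\vol.
\end{equation}
(For the last step, contract $\beta\wedge\vol=0$ with $X_\varphi$.)

Take $\varphi=h/u$ and write $Z=X_h$. The left hand side of \eqref{eq:stokes} is
$d\bmu^h(\dot J)$, and the quotient rule gives $X_\varphi=u^{-2}(uZ-hK)$. Inserting
\eqref{eq:beta}, using $\Lder_KJ=0$, and integrating the two divergences by parts, we
find
\begin{align*}
d\bmu^h(\dot J)&=-\int_M\big(u\,\beta(Z)-h\,\beta(K)\big)\,\nu\\
&=-\frac12\int_M\tr\big(J(\Lder_ZJ)\dot J\big)\,u\nu
+\int_M\big(du(\dot JZ)-dh(\dot JK)\big)\,\nu.
\end{align*}
Since $u\nu=e^{nf}\vol$, the first term is $\mathbf\Omega_J(h^*_J,\dot J)$. The second
integrand equals $\omega(Z,\dot JK)-\omega(K,\dot JZ)$. It vanishes because
$\omega(\cdot,\dot J\cdot)$ is the derivative of a path of metrics and hence symmetric.

Finally, $\phi\in\Ham^f(\omega)$ carries $(J,g_{f,J})$ to
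$(\phi\cdot J,g_{f,\phi\cdot J})$, so $s^H_{f,\phi\cdot J}\circ\phi=s^H_{f,J}$.
Equivariance follows by a change of variables.
\end{proof}

\section{Ruled Manifolds}\label{sec:ruled}

\subsection{The Calabi construction}

Let $(S,g_S,\omega_S)$ be a closed connected K\"ahler manifold of real dimension
$m-2\geq2$ and constant scalar curvature $B$. Let $L\to S$ be a Hermitian line bundle
whose connection form $\theta$, of period $2\pi$ on the circles, satisfies
$d\theta=p\,\omega_S$. As in \cite{LU} we call $p\in\mathbb R$ the \emph{degree}. On
$M=\mathbb P(L\oplus\C)$ we have the fibrewise moment map $\mu\colon M\to[0,1]$ and,
for $c>\max(0,-p)$, the symplectic form
\[
\omega_{M,c}=P\,\omega_S+d\mu\wedge\theta,\qquad P=p\mu+c.
\]
We need the following standard facts (see~\cite{HS,ACGT}). Let $H$ be smooth on
$[0,1]$, positive in the interior, with $H(0)=H(1)=0$ and $H'(0)=2=-H'(1)$. Then
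$g=Pg_S+H^{-1}d\mu^2+H\theta^2$ extends to an $S^1$-invariant K\"ahler metric on $M$
with K\"ahler form $\omega_{M,c}$. In terms of $w=P^{n-1}H$, its scalar curvature and
its Laplacian on functions of $\mu$ are
\begin{equation}\label{eq:calabi}
s^H=\frac BP-\frac{w''}{P^{n-1}},\qquad \Delta^g f=-\frac{(wf')'}{P^{n-1}}.
\end{equation}

\subsection{Existence problem}

Fix $a,b>0$ and consider the following property.
\begin{itemize}
\item[$(*)$] There is an $S^1$-invariant K\"ahler metric $g$, compatible with
$\omega_{M,c}$, for which $(a\mu+b)^{-2}g$ has constant positive Hermitian scalar
curvature.
\end{itemize}

\begin{thm}[compare~{\cite[Theorem~6.4]{LU}}]\label{thm:ruled}
\leavevmode
\begin{enumerate}
\item Let $p\in\mathbb R$. For all sufficiently large $c$ there is a number $B(c)>0$
such that $(*)$ holds whenever $L$ has degree $p$ and $S$ has scalar curvature $B(c)$.
\item Let $S$ and $L$ be given, with $B>0$ and $p\geq0$. For every $c>0$, property
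$(*)$ holds after a suitable rescaling of $g_S$ that leaves $L$ and $\theta$ unchanged.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:reading}
The proof in \cite{LU} normalizes the scalar curvature of the base to $B(c)$ while
keeping the number $p$. What it establishes is thus (1). If instead $\theta$ is kept,
then replacing $g_S$ by $kg_S$ turns $(p,B)$ into $(p/k,B/k)$. For $p\neq0$ this is a
different statement, namely (2), and we shall see in \S\ref{ssec:negative} that it
needs the hypothesis on the sign of $p$.
\end{rem}

Put $\lambda=b/a$ and use $x=\mu+\lambda\in I=[\lambda,\lambda+1]$ as the variable. It
suffices to treat $\tilde g=x^{-2}g$. Passing from $g$ to $e^{2f}g$ adds
$m\,df\circ J$ to \eqref{eq:form}, which for K\"ahler $g$ gives the usual rule
$e^{2f}\tilde s^H=s^H+m\Delta^gf$. With $f=-\log x$ and \eqref{eq:calabi} we get
\begin{equation}\label{eq:ode}
x^{-2}P^{n-1}\,\tilde s^H=BP^{n-2}-Dw,\qquad Dw\coloneqq(w'-mw/x)'.
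\end{equation}
The boundary conditions become
\begin{equation}\label{eq:bc}
w(\lambda)=w(\lambda+1)=0,\qquad w'(\lambda)=2c^{n-1},\qquad
w'(\lambda+1)=-2(p+c)^{n-1}.
\end{equation}
Besides $1$, the operator $D$ has the integrating factor $x^{1-m}$:
\begin{equation}\label{eq:factor}
x^{1-m}Dw=G',\qquad G\coloneqq x^{1-m}(w'-w/x)=x^{2-m}(w/x)'.
\end{equation}
So for $\chi$ in the span of $1$ and $x^{1-m}$, and any $w$ satisfying \eqref{eq:bc},
\begin{equation}\label{eq:ell}
\begin{aligned}
\int_I\chi\,\tilde s^Hx^{-2}P^{n-1}dx&=\ell(\chi),\\
\ell(\chi)&\coloneqq B\int_I\chi P^{n-2}dx+2\chi(\lambda)c^{n-1}
+2\chi(\lambda+1)(p+c)^{n-1}.
\end{aligned}
\end{equation}
Let $\psi=x^{1-m}-\kappa$, with the constant $\kappa$ chosen so that
$\int_I\psi x^{-2}P^{n-1}dx=0$, and define
\[
\Phi(p,c,B)\coloneqq\ell(\psi).
\]
This makes sense whenever $P\geq0$ on $I$ and $P\not\equiv0$. On that domain $\Phi$ is
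continuous, affine in $B$, and homogeneous of degree $n-1$ in $(p,c,B)$.

\begin{proof}[Proof of Theorem~\ref{thm:ruled}]
By Proposition~\ref{prop:ode} below, we only have to find zeros of $\Phi$ with $B>0$
and $P>0$.

(1) By Lemma~\ref{lem:signs}, the affine function $\Phi(0,1,\cdot)$ has non-zero slope
and vanishes at $2(m-2)>0$. Hence $\Phi(p/c,1,\cdot)$ has a positive zero for $c$
large. Let $B(c)$ be $c$ times this zero.

(2) It is enough to find one $c_0>0$ with $\Phi(p,c_0,B)=0$, for then
$\Phi(p/k,c,B/k)=0$ with $k=c_0/c$. If $p=0$, take $c_0=B/(2m-4)$. Suppose $p>0$. One
of $L^{\pm1}$, call it $E$, is then an ample line bundle with
$2\pi c_1(E)=p[\omega_S]$. We use a well-known consequence of Mori's cone theorem: if
$E$ is ample on a projective manifold $S$ of complex dimension $n-1$, then $K_S+nE$ is
nef (see~\cite{Mori} and \cite[\S1.5]{Laz}). Thus
\[
B=2(n-1)p\,\frac{-K_S\cdot E^{n-2}}{E^{n-1}}\leq2n(n-1)p.
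\]
Lemma~\ref{lem:signs} now gives $\Phi(p,0,B)<0$, while
$c^{1-n}\Phi(p,c,B)\to\Phi(0,1,0)>0$ as $c\to\infty$. The intermediate value theorem
provides $c_0$.
\end{proof}

\subsection{Analytic part}

\begin{prop}\label{prop:ode}
Suppose $P>0$ on $I$, $B\geq0$ and $\Phi(p,c,B)=0$. Then some $w\in C^\infty(I)$,
positive in the interior, satisfies \eqref{eq:bc} and \eqref{eq:ode} with
$\tilde s^H$ a positive constant. In particular $(*)$ holds.
\end{prop}

\begin{proof}
Define $A>0$ by requiring
\begin{equation}\label{eq:A}
A\int_I\chi\,x^{-2}P^{n-1}dx=\ell(\chi)
\end{equation}
for $\chi=1$. Both sides vanish for $\chi=\psi$, so \eqref{eq:A} also holds for
$\chi=x^{1-m}$. Let $w$ solve the linear initial value problem
\[
Dw=BP^{n-2}-Ax^{-2}P^{n-1},\qquad w(\lambda)=0,\quad w'(\lambda)=2c^{n-1}.
\]
Integrate this equation against $1$ and against $x^{1-m}$. By \eqref{eq:factor} and
\eqref{eq:A}, both $w'-mw/x$ and $w'-w/x$ take the value $-2(p+c)^{n-1}$ at
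$\lambda+1$. This proves \eqref{eq:bc}.

For the positivity, note that $G(\lambda)>0>G(\lambda+1)$ and
\[
G'=x^{-1-m}P^{n-2}\,(Bx^2-AP).
\]
The function $Bx^2-AP$ is convex, so the set where it is negative is an interval. To
the left of this interval $G\geq G(\lambda)>0$, to the right
$G\leq G(\lambda+1)<0$, and on it $G$ is strictly decreasing. So $G$ changes sign
exactly once. By \eqref{eq:factor}, $w/x$ first increases and then decreases. As it
vanishes at both endpoints, it is positive in between.
\end{proof}

\begin{lem}\label{lem:signs}
$\Phi(0,1,B)$ has the sign of $2(m-2)-B$, and $\Phi(1,0,B)<0$ for
$0\leq B\leq2n(n-1)$.
\end{lem}

\begin{proof}
The function $\psi$ is strictly decreasing, with a zero $x_0$ in the interior of $I$.
By \eqref{eq:ell}, every $w$ satisfying \eqref{eq:bc} gives
\[
\Phi=\int_I\psi\cdot\big(\tilde s^H-\tilde s^H(x_0)\big)\,x^{-2}P^{n-1}dx.
\]
Hence $\Phi$ is negative, zero, or positive if $\tilde s^H$ is strictly increasing,
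constant, or strictly decreasing, respectively. We test with
$w=2\mu(1-\mu)P^{n-1}$. For $(p,c)=(0,1)$, equation \eqref{eq:ode} yields
\[
\tilde s^H=\big(B-2(m-2)\big)x^2+2m\lambda(\lambda+1),
\]
which proves the first claim. For $(p,c,B)=(1,0,2n(n-1))$ it yields
\[
\tilde s^H=2n(n+1)x^2+4nx\big(n-(n+1)\mu\big)-4n\mu(1-\mu).
\]
The derivative is $4n(n-1)(1-\mu)$, so $\Phi(1,0,2n(n-1))<0$. Also
$\Phi(1,0,0)=2\psi(\lambda+1)<0$, and $\Phi$ is affine in $B$.
\end{proof}

\subsection{Negative degree}\label{ssec:negative}

This subsection is not needed for the proofs above. It shows that the restriction
$p\geq0$ in Theorem~\ref{thm:ruled}(2) cannot be dropped, even if one allows metrics
that are not of Calabi type. In the K\"ahler case the invariants below are instances
of Lahdili's total weighted scalar curvature \cite{Lahdili}.

\begin{prop}\label{prop:necessary}
Let $g$ be any $S^1$-invariant almost K\"ahler metric compatible with $\omega_{M,c}$.
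If $x^{-2}g$ has constant Hermitian scalar curvature $A$, then \eqref{eq:A} holds for
$\chi=1$ and $\chi=x^{1-m}$. In particular $\Phi(p,c,B)=0$.
\end{prop}

\begin{proof}
Apply \eqref{eq:stokes} with $f=-\log x$ and $\varphi=\chi(x)$ to a path of invariant
structures. Here $\vol=x^m\nu$ and $\Lder_{X_\mu}J=0$, so
\[
\frac d{dt}\int_M\chi(x)\,x^{-2}\tilde s^H\vol
=-\int_M\chi'(x)\,x^m\dv(\dot JX_\mu)\,\nu=0,
\]
because $\chi'x^m$ is constant. The invariant compatible structures form a retract of
the convex set of invariant metrics, so the integral on the left is the same for all
of them. The push-forward of $\vol$ to $I$ is a constant multiple of $P^{n-1}dx$.
Comparing $g$ with a metric of Calabi type and using \eqref{eq:ell} gives \eqref{eq:A}.
\end{proof}

\begin{cor}
Let $S$ be a round $2$-sphere of any radius, $p<0$, and $b/a=1/10$. Then $(*)$ fails
for every $c>|p|$.
\end{cor}

\begin{proof}
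By Gauss--Bonnet, $B=4|p|/|c_1(L)[S]|\leq4|p|$, so $0<\ell(1)=B+4c-2|p|\leq6c$. Also
$c(\lambda+1-x)\leq P\leq c$ on $I$, with $\lambda=1/10$. Therefore
\[
\int_Ix^{-2}P\,dx\geq c\,(10-\log11)>\frac{15c}2,\qquad
\int_Ix^{-5}P\,dx\leq\frac{c}{4\lambda^4},\qquad
\ell(x^{-3})\geq\frac{2c}{\lambda^3}.
\]
Equation \eqref{eq:A} would give $A<4/5$ for $\chi=1$, and $A\geq8\lambda=4/5$ for
$\chi=x^{-3}$.
\end{proof}

\begin{rem}
Replacing $(\mu,\theta)$ by $(1-\mu,-\theta)$ reverses the sign of $p$. So for $B>0$
every ruled manifold is covered by Theorem~\ref{thm:ruled}(2), for a suitable choice
of the direction in which $a\mu+b$ increases.
\end{rem}

\end{document}
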